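\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rr}{\overline{r}}
\newcommand{\eps}{\epsilon}
\newcommand{\st}{_{s,t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
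\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp limits for a Fast-Slow Navier-Stokes system]{Sharp Scaling Limits for a Fast-Slow Navier-Stokes System Driven by fractional Brownian Motion of Arbitrary Hurst Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a Fast-Slow Navier-Stokes system in dimension two or three whose fast component is forced by a fractional noise of Hurst parameter $\H$. Luongo and Triggiano identified its subsequential limits for $\H>\frac13$. We treat every $\H\in(0,1)$ and determine the critical noise intensity. Averaging to an equation with It\^o-Stokes drift holds for all $\H<\frac12$. When this drift vanishes, the Wong-Zakai limit holds for $\H>\frac14$, and neither of these two conditions can be removed. For $\H\le\frac14$ a different scaling leads to a Navier-Stokes equation with Brownian noise. This noise acts through commutators of transport operators and, if $\H<\frac14$, also through a transport field created by the fast nonlinearity.
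\end{abstract}
\maketitle

\section{Introduction}
One way to derive transport noise in fluid dynamics is to couple the large scales of the velocity to small scales which are strongly damped and randomly forced. After Leray projection, the model on $\T^d$, $d\in\{2,3\}$, reads
\begin{equation}\label{system}
\begin{cases}
\partial_t u^\eps=\nu Au^\eps+b(u^\eps+v^\eps,u^\eps),\\
dv^\eps=\big(\nu Av^\eps+\eps^{-1}Cv^\eps+b(u^\eps+v^\eps,v^\eps)\big)dt+\kappa_\eps\,dW^\H_t.
\end{cases}
\end{equation}
Here $\nu>0$, $A$ is the Stokes operator and $b(x,y)=-\Pi(x\cdot\nabla y)$. The noise $W^\H=\sum_i\sigma_ie_iW^{\H,i}$ is a fractional Wiener process, the damping satisfies $Ce_i=-\lambda_ie_i$, and the intensity is usually $\kappa_\eps=\eps^{-\alpha}$.

The Brownian case was studied in \cite{FP,DP,DH}. There the limit contains a Stratonovich transport noise and the It\^o-Stokes drift, which for general $\H$ is
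\begin{equation}\label{rbar}
\rr=\frac{\Gamma(2\H+1)}2\sum_i\frac{\sigma_i^2}{\lambda_i^{2\H}}(-C)^{-1}b(e_i,e_i).
\end{equation}
Luongo and Triggiano \cite[Theorems 1.1 and 1.4]{LT} showed that these two effects separate for fractional noise. For $\H\in(\frac13,\frac12)$ and $\alpha=\frac12+\H$ they obtained the averaged equation
\begin{equation}\label{lim_avg}
\partial_tu=\nu Au+b(u+\rr,u).
\end{equation}
For $\alpha=1$, and either $\H>\frac12$ or $\H\in(\frac13,\frac12)$ with $\rr=0$, they obtained the Wong-Zakai limit
\begin{equation}\label{lim_WZ}
du=\big(\nu Au+b(u,u)\big)dt+b\big((-C)^{-1}dW^\H,u\big).
\end{equation}
Li and Sobczak \cite{LS} derived \eqref{lim_WZ} from a linear fast equation, also under the restriction $\H>\frac13$. In \cite{LT} the rough formulation is expected to extend to $\H>\frac14$, and heuristic reasons are given for the failure of the complementary scalings.

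We remove the restriction on $\H$ and prove that the scalings are optimal. In the centered case $\rr=0$ with $\H\le\frac14$ we find a third equation,
\begin{equation}\label{lim_diff}
du=\big(\nu Au+b(u,u)+Ku\big)dt+\sum_{i<j}a_{ij}[B_i,B_j]u\circ d\beta^{ij}+b(\circ\, d\cW,u),
\end{equation}
where $B_i=b(e_i,\cdot)$. To describe its coefficients, put
\begin{equation}\label{spectral}
\s_i(x)=\frac{\Gamma(2\H+1)\sin(\pi\H)}{2\pi}\,\frac{\sigma_i^2|x|^{1-2\H}}{\lambda_i^2+x^2},\qquad
h_{ij}=\frac{(-C)^{-1}\big(b(e_i,e_j)+b(e_j,e_i)\big)}{1+\mathbf 1_{i=j}},
\end{equation}
and let $\beta^{ij},\tilde\beta^{ij}$ be independent standard Brownian motions. If $\H<\frac14$, then
\begin{equation}\label{coeff}
a_{ij}^2=2\pi\int_\R\frac{\s_i\s_j}{x^2}dx,\qquad c_{ij}^2=2\pi(1+\mathbf 1_{i=j})\int_\R\s_i\s_j\,dx,\qquad \cW=\sum_{i\le j}c_{ij}h_{ij}\tilde\beta^{ij},
\end{equation}
and $K$ is the deterministic skew-symmetric operator defined in \eqref{Theta}. If $\H=\frac14$, then $a_{ij}=\sigma_i\sigma_j/(\sqrt8\lambda_i\lambda_j)$, $\cW=0$ and $K=0$.

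The commutators have a finite-dimensional precedent. Unterberger \cite{U} proved a central limit theorem for the L\'evy area when $\H<\frac14$. Hairer \cite{Ha} proved that ODEs driven by mollified and rescaled fractional Brownian motion with $\H\le\frac14$ converge to diffusions along Lie brackets. The terms $\cW$ and $K$ have a different origin: they come from the self-interaction of $v^\eps$.

\subsection{Methodologies and Main Results}
Throughout, the assumptions of Section \ref{sec:hp} are in force, and $(u^\eps,v^\eps)$ is any family of solutions in the sense of Definition \ref{def:sol}. The initial data are deterministic and satisfy
\[
u_0^\eps\rightharpoonup u_0\ \text{ weakly in }H,\qquad \eps\|v_0^\eps\|\to0.
\]
We say that $u^\eps$ \emph{subconverges} to an equation if every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges in law, in $C([0,T];H^{-1})\cap L^2(0,T;H)$, to a solution of that equation starting from $u_0$.

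\begin{theorem}\label{main}
Let $\H\in(0,1)$ and $\kappa_\eps=\eps^{-\alpha}$ with $\alpha=1\wedge(\frac12+\H)$. Then $u^\eps$ subconverges to \eqref{lim_avg} if $\H<\frac12$, to \eqref{lim_WZ} if $\H>\frac12$, and to \eqref{lim_WZ} with the additional drift $b(\rr,u)$ if $\H=\frac12$.
\end{theorem}

\begin{theorem}\label{centered}
Let $\H\in(0,\frac12)$ and $\rr=0$. Then $u^\eps$ subconverges
\begin{enumerate}[label=(\alph*)]
\item to \eqref{lim_WZ}, if $\H>\frac14$ and $\kappa_\eps=\eps^{-1}$;
\item to \eqref{lim_diff}, if $\H=\frac14$ and $\kappa_\eps=\eps^{-1}|\log\eps|^{-1/4}$;
\item to \eqref{lim_diff}, if $\H<\frac14$ and $\kappa_\eps=\eps^{-3/4-\H}$.
\end{enumerate}
\end{theorem}

The new range in both theorems is $\H\le\frac13$. The other values come from the same proof and are included for completeness. The next result identifies the critical exponent as
\[
\alpha_c=1\wedge(\tfrac12+\H)\quad\text{if }\rr\ne0,\qquad\qquad \alpha_c=1\wedge(\tfrac34+\H)\quad\text{if }\rr=0.
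\]

\begin{theorem}\label{sharp}
Let $\H\in(0,1)$ and $\kappa_\eps=\eps^{-\alpha}$ with $\alpha<1+\H$. If $\alpha<\alpha_c$, then $u^\eps$ subconverges to the unperturbed Navier-Stokes equations. In each of the following cases, no subsequence of $u^\eps$ converges in law in $C([0,T];H^{-1})$:
\begin{enumerate}[label=(\roman*)]
\item $\H<\frac12$, $\alpha>\frac12+\H$ and $b(\rr,u_0)\neq0$;
\item $\H>\frac14$, $\alpha>1$, either $\rr=0$ or $\H\ge\frac12$, and $\sigma_iB_iu_0\ne0$ for some $i$;
\item $\rr=0$, $\H\le\frac14$, either $\alpha>\frac34+\H$ or $(\H,\alpha)=(\frac14,1)$, and $\sigma_i\sigma_j[B_i,B_j]u_0\neq0$ for some $i,j$.
\end{enumerate}
\end{theorem}

Taking $\alpha=1$ in (i) and (iii) shows that both $\rr=0$ and $\H>\frac14$ are needed in Theorem \ref{centered}(a).

\begin{corollary}\label{cor2d}
Let $d=2$. In Theorem \ref{main} with $\H<\frac12$, and in Theorem \ref{centered}(b),(c), the limit equation has a unique solution in law, and the whole family $u^\eps$ converges.
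\end{corollary}

\begin{remark}
The conditions on $u_0$ in Theorem \ref{sharp} are not vacuous. Testing on Fourier modes shows that $b(x,\cdot)\ne0$ whenever $x\ne0$. For (iii), take the real Fourier basis, for which $\rr=0$, with $e_1\propto(\sin x_2,0)$ and $e_2\propto(0,\sin x_1)$. The curl of $[B_1,B_2]e_1$ is then a nonzero multiple of $\cos x_1(\sin^2x_2-\cos2x_2)$.
\end{remark}

\begin{remark}
Centering can be replaced by renormalization. Theorem \ref{centered} holds for arbitrary $\rr$ if $v^\eps$ is replaced by $v^\eps-\kappa_\eps^2\eps^{1+2\H}\rr$ in the first line of \eqref{system}. Indeed, this deletes the term containing $\rr$ from \eqref{drift} below, which is the only place where centering is used.
\end{remark}

\begin{remark}
We make no uniqueness claim for $d=3$, nor for \eqref{lim_WZ}. The range $\alpha\ge1+\H$, in which the fast equation is not a perturbation of its linear part, is not considered.
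\end{remark}

The proofs start from the rescaled field $V_\tau=\eps v^\eps_{\eps\tau}$. With $U_\tau=u^\eps_{\eps\tau}$ and $\tilde W_\tau=\eps^{-\H}W^\H_{\eps\tau}$, it solves
\begin{equation}\label{fast}
dV=\big(CV+\eps\nu AV+b(\eps U+V,V)\big)d\tau+\delta\,d\tilde W,\qquad\delta:=\kappa_\eps\eps^{1+\H}.
\end{equation}
We expand $V$ to fourth order in $\delta$, continuing the expansions of \cite{DH,LT}, and lift the four terms together to one rough driver in which the $k$-th term has weight $k$.

The main probabilistic tool is an almost orthogonality property of polynomial functionals of the noise on disjoint time intervals. It gives the bounds on the driver and it also identifies the limit, in the spirit of stochastic sewing \cite{Le}. It rests on the Gaussian Poincar\'e inequality, which Gassiat and Klose \cite{GK} used to construct Gaussian rough paths. The deterministic estimate adapts the method of unbounded rough drivers \cite{BG,DGHT,HLN}; drivers of higher order are developed in \cite{NV}.

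\subsubsection*{Plan of the paper}
Section \ref{sec:prel} contains the assumptions and the notions of solution. Iterated integrals of the correctors are estimated in Section \ref{sec:est}, and their scaling limits are found in Section \ref{sec:driver}. The two PDE estimates are proved in Section \ref{sec:apriori}, and the main results in Section \ref{sec:limit}.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
Let $H$ be the space of mean-zero, divergence-free fields in $L^2(\T^d;\R^d)$, with norm $\|\cdot\|$, and let $H^s$ be the Sobolev scale defined by $-A$. We write $B(x)=b(x,\cdot)$. This operator is skew-symmetric, and
\begin{equation}\label{bweak}
\|b(x,y)\|_{H^{-3}}\lesssim\|x\|\,\|y\|.
\end{equation}
Tensor products are Hilbertian, and $\Delta_T=\{(s,t):0\le s\le t\le T\}$. The $L^p(\Omega)$ norm of a Hilbert-valued random variable is denoted by $|\cdot|_p$. A variable has \emph{degree $n$} if it belongs to the sum of the Wiener chaoses of order at most $n$. On such variables all norms $|\cdot|_p$, $1<p<\infty$, are equivalent \cite{NP}.

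\subsection{Small Scales Assumptions}\label{sec:hp}
Let $\xi>\frac d2+2$, let $\{e_i\}\subset H^{\xi+1}$ be an orthonormal basis of $H$, and let $\sigma_i\geq0$. The $W^{\H,i}$ are independent standard fractional Brownian motions, and $C$ is the self-adjoint operator with $Ce_i=-\lambda_ie_i$. We assume that, for some $c>0$,
\begin{equation}\label{hp}
\sum_i\sigma_i^2\|e_i\|_{H^{\xi+1}}^2<\infty,\qquad\lambda_*:=\inf_i\lambda_i>0,\qquad\|e^{tC}\|_{\mathcal L(H^\xi)}\lesssim e^{-ct}.
\end{equation}
By interpolation, $e^{tC}$ decays exponentially on $H^s$ for all $s\in[0,\xi]$. Up to the sign convention for $\lambda_i$, these are assumptions of \cite[Section 2.2]{LT}. The additional summability and $H^\xi$-orthogonality conditions imposed there are not needed.

Put $\mathcal V=H^1\cap\mathrm{Dom}((-C)^{1/2})$ and $o_t=\kappa_\eps\int_0^te^{(t-s)C/\eps}dW^\H_s$.

\begin{definition}\label{def:sol}
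A solution of \eqref{system} is a triple $(u,v,W^\H)$, on some probability space, with the following properties, where $r=v-o$.
\begin{enumerate}
\item Almost surely, $u$ and $r$ are weakly continuous in $H$, $u\in L^2(0,T;H^1)$ and $r\in L^2(0,T;\mathcal V)$. The first equation of \eqref{system} and the equation $\partial_tr=\eps^{-1}Cr+\nu Av+b(u+v,v)$ hold in $H^{-1}$ and $\mathcal V'$ respectively.
\item Almost surely, $\|u_t\|^2+2\nu\int_0^t\|\nabla u\|^2\le\|u^\eps_0\|^2$ for all $t$. Moreover, for $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
\[
\tfrac12\|r_t\|^2+\int_s^t\Big(\nu\|\nabla r\|^2+\eps^{-1}\|(-C)^{1/2}r\|^2\Big)\le\tfrac12\|r_s\|^2+\int_s^t\la\nu Ao+b(u+v,o),r\ra.
\]
\item For every $t$, $u|_{[0,t]}$ and $W^\H$ are conditionally independent given $W^\H|_{[0,t]}$.
\end{enumerate}
\end{definition}

These are the usual Leray solutions, obtained by Galerkin approximation and compactness as in \cite{LT}. Property (3) holds for the approximations, which are adapted to the noise, and it passes to the limit because the law of the noise is fixed. Enlarging the probability space, we extend $W^\H$ to all times in $\R$, with the extension conditionally independent of $(u,v)$ given $W^\H|_{[0,T]}$. This preserves (3).

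\subsection{Rough path formulation}
Set $E_k=H^{\xi+2-k}$ for $k=1,\dots,4$. Since $\xi-2>\frac d2$, the map $b:E_i\times E_j\to E_{i+j}$ is bounded whenever $i+j\le4$. A word $\mathbf k=(k_1,\dots,k_m)$ has weight $|\mathbf k|=k_1+\dots+k_m$. Define
\[
\TT_0=\R,\qquad\TT_n=\bigoplus_{|\mathbf k|=n}E_{k_1}\otimes\dots\otimes E_{k_m},\qquad\TT=\bigoplus_{n=0}^4\TT_n.
\]
We give $\TT$ the tensor multiplication, truncated above weight four and written by juxtaposition. The component of $a\in\TT$ in $\TT_n$ is denoted by $a^n$. The algebra acts on test functions through
\[
\pi(1)=I,\qquad\pi(x_1\otimes\dots\otimes x_m)=(-1)^mB(x_1)\cdots B(x_m).
\]

\begin{lemma}\label{lem:pi}
If $a\in\TT_n$, $j\ge0$ and $j+n\le5$, then $\|\pi(a)\phi\|_{H^j}\lesssim\|a\|\,\|\phi\|_{H^{j+n}}$.
\end{lemma}
\begin{proof}
Let $\sigma\ge l\ge0$ and $\sigma>\frac d2$. For $k,k'\in\mathbb Z^d$ we have
\[
\la k+k'\ra^{2l}\la k\ra^{-2\sigma}\la k'\ra^{-2l}\lesssim\la k\ra^{-2\sigma}+\la k'\ra^{-2\sigma}.
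\]
The Cauchy-Schwarz inequality in Fourier variables therefore shows that $b$ extends to a bounded linear map $H^\sigma\otimes H^{l+1}\to H^l$. Since $\xi>3$, this applies to $H^\sigma=E_k$ and $l\le5-k$. Now apply it to one letter at a time, starting from the right.
\end{proof}

All solutions of the limit equations are required to lie in $C_w([0,T];H)\cap L^2(0,T;H^1)$. Equation \eqref{lim_avg} is understood weakly. For $\H>\frac14$, the iterated integrals of the dyadic piecewise linear approximations of a finite-dimensional fractional Brownian motion converge, in $L^2(\Omega)$, to its canonical lift \cite{CQ}. We use this to interpret \eqref{lim_WZ} in the sense of Davie.

\begin{definition}
Let $\H>\frac14$ and $N=\lfloor1/\H\rfloor$. Let $\mathbb W^n\st\in E_1^{\otimes n}$, $n\le N$, be the canonical lift of $(-C)^{-1}W^\H$, defined coordinatewise. We say that $u$ solves \eqref{lim_WZ} if there are $\vartheta>1$ and an a.s.\ finite $c$ such that, for all $\phi\in H^5$ and $(s,t)\in\Delta_T$,
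\[
\Big|\la u_t-u_s,\phi\ra-\int_s^t\la\nu Au+b(u,u),\phi\ra-\sum_{n=1}^N\la u_s,\pi(\mathbb W^n\st)\phi\ra\Big|\le c|t-s|^\vartheta\|\phi\|_{H^5}.
\]
\end{definition}
For $N\le2$ this is the expansion of \cite{LT}, where the remainder is measured in $H^{-3}$ and in a variation norm.

For \eqref{lim_diff}, write $e_i\wedge e_j=e_i\otimes e_j-e_j\otimes e_i$ and
\begin{equation}\label{Z}
Z=\cW-\sum_{i<j}a_{ij}\beta^{ij}e_i\wedge e_j\in\TT_2,\qquad\cG=-\pi(Z)=B(\cW)+\sum_{i<j}a_{ij}\beta^{ij}[B_i,B_j].
\end{equation}

\begin{definition}
We say that $u$ solves \eqref{lim_diff} if it is adapted to a filtration for which $Z$ is a Wiener process and, for all $\phi\in H^5$,
\[
d\la u,\phi\ra=\la\nu Au+b(u,u),\phi\ra dt+\big\la u,\big(\tfrac12\EE[\cG_1^2]-K\big)\phi\big\ra dt-\la u,d\cG\,\phi\ra
\]
in the It\^o sense.
\end{definition}

\section{Quantitative Estimates for Fractional Stochastic Convolutions and Their Iterated Integrals}\label{sec:est}
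The laws of the objects in this section do not depend on $\eps$.

\subsection{The correctors}
Let $w_\tau=\int_{-\infty}^\tau e^{(\tau-s)C}d\tilde W_s=\sum_iw^i_\tau e_i$. The $w^i$ are independent stationary Gaussian processes, with covariances $R_i(\tau)=\int_\R e^{\mathrm ix\tau}\s_i(x)dx$ \cite[Remark 2.4]{CKM}. In particular, the law of $w$ is invariant under time reversal. Put
\[
y^i_\tau=\int_0^\tau w^i,\qquad g_i(\tau)=\int_0^\tau R_i,\qquad q_i(\tau)=\EE|y^i_\tau|^2=2\int_0^\tau g_i.
\]
Formula \eqref{spectral} gives, uniformly in $i$,
\begin{equation}\label{OU1}
R_i(0)\lesssim\sigma_i^2,\qquad\EE|w^i_\tau-w^i_0|^2+q_i(\tau)\lesssim\sigma_i^2\tau^{2\H}.
\end{equation}
For $\H<\frac12$ we have $R_i(\tau)\sim\H(2\H-1)\sigma_i^2\lambda_i^{-2}\tau^{2\H-2}$ as $\tau\to\infty$ \cite[Theorem 2.3]{CKM}. Moreover, $R_i(\tau)$ equals $\sigma_i^2\lambda_i^{-2\H}$ times a fixed function of $\lambda_i\tau$, and $\s_i(0)=0$. Hence, with bounds uniform in $i$,
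\begin{equation}\label{OU2}
\begin{gathered}
|R_i(\tau)|\lesssim\sigma_i^2(1+|\tau|)^{2\H-2},\qquad\int_\R R_i=0,\\
|g_i(\tau)|\lesssim\sigma_i^2(1+|\tau|)^{2\H-1},\qquad g_i(\tau)\sim\H\sigma_i^2\lambda_i^{-2}\tau^{2\H-1}.
\end{gathered}
\end{equation}

The stationary correctors are $z_1=w$ and, for $k=2,3,4$,
\begin{equation}\label{correctors}
z_k(\tau)=\int_{-\infty}^\tau e^{(\tau-s)C}F_k(s)ds,\qquad F_k=\sum_{i+j=k}b(z_i,z_j).
\end{equation}
The process $z_k$ is continuous in $E_k$. It has degree $k$, and it is multiplied by $(-1)^k$ when $\tilde W$ changes sign. The variable $\sup_{[0,1]}\|z_k\|_{E_k}$ has moments of all orders. For $k=1$ this follows from \eqref{hp}, \eqref{OU1} and Kolmogorov's criterion, and for $k>1$ it follows by induction. Note that $\EE z_2=\rr$. We set
\[
\zeta_2=z_2-\rr,\qquad\zeta_k=z_k\quad(k\ne2).
\]

Let $S\st\in\TT$ be the element with $S^0\st=1$ whose component on the word $\mathbf k$ is
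\[
\int_{s<t_1<\dots<t_m<t}\zeta_{k_1}(t_1)\otimes\dots\otimes\zeta_{k_m}(t_m)\,dt_1\cdots dt_m.
\]
We write $S_I=S\st$ for $I=[s,t]$, and $S_\tau=S_{0,\tau}$. The family $S$ is stationary and satisfies Chen's relation $S\st=S_{s,r}S_{r,t}$. The component $S^n$ has degree $n$.

Let $P$ be the part of $S$ carried by words containing only the letter $1$. Let $P^{ij}_\tau=\int_0^\tau y^i\,dy^j$ and $\cA^{ij}=\frac12(P^{ij}-P^{ji})$. Then
\begin{equation}\label{level2}
S^2_\tau=\tfrac12S^1_\tau S^1_\tau+\cA_\tau+\int_0^\tau\zeta_2,\qquad\cA=\sum_{i<j}\cA^{ij}e_i\wedge e_j.
\end{equation}
By independence of the $w^i$ and by parity,
\begin{equation}\label{means}
\EE S^1=0,\qquad\EE S^2=\tfrac12\EE[S^1S^1],\qquad\EE S^3=0.
\end{equation}

\subsection{Almost orthogonality}
\begin{lemma}\label{lem:orth}
Let $\H\le\frac12$, and let $I_1,\dots,I_m$ be intervals such that almost every point lies in at most $M$ of them. Let $G_k$ be centered Hilbert-valued variables of degree $4$, with $G_k$ measurable with respect to the increments of the noise on $I_k$. Then
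\[
\Big|\sum_kG_k\Big|_2^2\le8M\sum_k|G_k|_2^2.
\]
\end{lemma}
\begin{proof}
Expanding in a basis, we may assume that the $G_k$ are real. Let $\H<\frac12$. For a step function $f$ with values in $\ell^2$, the variance of $\sum_i\int f_i\,dW^{\H,i}$ is
\[
\|f\|_{\mathfrak H}^2=c_\H\iint_{\R^2}\frac{|f(x)-f(y)|^2}{|x-y|^{2-2\H}}\,dx\,dy.
\]
Indeed, by scaling, the right-hand side is a constant multiple of $|t-s|^{2\H}$ for the indicator of $[s,t]$, and the general case follows by polarization.

Suppose that $f_k$ is supported in $I_k$. For a.e.\ $(x,y)$, at most $2M$ of the differences $f_k(x)-f_k(y)$ are nonzero. Therefore
\[
\Big\|\sum_kf_k\Big\|_{\mathfrak H}^2\le2M\sum_k\|f_k\|_{\mathfrak H}^2.
\]
This extends to the closures of the corresponding spaces of step functions, and it is obvious for $\H=\frac12$. It thus applies to the Malliavin derivatives $f_k=DG_k$. The chaos expansion gives $\EE G^2\le\EE\|DG\|^2_{\mathfrak H}\le4\EE G^2$ for every centered $G$ of degree $4$, and the claim follows.
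\end{proof}

The correctors have memory, but it decays exponentially, and this is enough. For an interval $I$, let $I'$ and $I''$ be its left and right halves.

\begin{lemma}\label{lem:blocks}
Let $\H\le\frac12$. Let $G_I$ be either $S^n_I$ or $S^a_{I'}S^b_{I''}$, with $n\le4$ and $a+b\le4$. For consecutive intervals $I_1,\dots,I_m$ of common length $\ell\ge1$,
\[
\Big|\sum_k(G_{I_k}-\EE G_{I_k})\Big|_2\lesssim\sqrt m\,\big(1+|G_{I_1}|_2\big),
\]
uniformly in $m$ and $\ell$.
\end{lemma}
\begin{proof}
Define $z_k^\sigma$ by the same recursion as $z_k$, with all integrals starting at time $\sigma$. Then $z_1(\tau)-z_1^\sigma(\tau)=e^{(\tau-\sigma)C}w_\sigma$. Computing its variance coordinatewise, and then arguing by induction on $k$, we get
\[
|z_k(\tau)-z_k^\sigma(\tau)|_p\lesssim e^{-c(\tau-\sigma)}\quad\text{in }E_k,\qquad\tau\ge\sigma,
\]
for some $c>0$.

For $j\ge1$, let $G^j_I$ be obtained from $G_I$ by replacing each $z_k$ with $z_k^{\sigma}$, where $\sigma=\inf I-j\ell$. H\"older's inequality gives $|G_I-G^j_I|_2\lesssim\ell^4e^{-cj\ell}\lesssim e^{-cj/2}$. Write
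\[
G_I=G_I^1+\sum_{j\ge1}(G_I^{j+1}-G_I^j).
\]
The $j$-th difference depends on the increments of the noise over an interval of length $(j+2)\ell$. Apply Lemma \ref{lem:orth} to the first terms with $M=2$, and to the $j$-th differences with $M=j+2$. The resulting series $\sum_j\sqrt{j+2}\,e^{-cj/2}$ converges.
\end{proof}

\subsection{Growth of the iterated integrals}
Set $\m(\tau)=\tau^{1/4}$ for $\tau\le1$. For $\tau\ge1$, set
\[
\m(\tau)=\begin{cases}\tau^\H,&\H>\frac14,\\(\tau\log(e\tau))^{1/4},&\H=\frac14,\\\tau^{1/4},&\H<\frac14.\end{cases}
\]
The function $\tau^{-1/4}\m(\tau)$ is nondecreasing. Let $\cQ^{ij}_\tau=\int_0^\tau(w^iw^j-\EE[w^iw^j])$. Integrating $\partial_\tau z_2=Cz_2+b(w,w)$ gives
\begin{equation}\label{zeta2}
\int_0^\tau\zeta_2=\sum_{i\le j}h_{ij}\cQ^{ij}_\tau+(-C)^{-1}\big(z_2(0)-z_2(\tau)\big).
\end{equation}

\begin{lemma}\label{lem:area}
Let $\H\le\frac14$ and $\tau\ge1$. The variables $\cA^{ij}_\tau$, $i<j$, and $\cQ^{ij}_\tau$, $i\le j$, are pairwise uncorrelated. Uniformly in $i,j$,
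\[
\EE|\cA^{ij}_\tau|^2\lesssim\sigma_i^2\sigma_j^2\m(\tau)^4,\qquad\EE|\cQ^{ij}_\tau|^2\lesssim\sigma_i^2\sigma_j^2\tau.
\]
As $\tau\to\infty$, $\m(\tau)^{-4}\EE|\cA^{ij}_\tau|^2\to a_{ij}^2$ and $\tau^{-1}\EE|\cQ^{ij}_\tau|^2\to c_{ij}^2$, with $c_{ij}$ as in \eqref{coeff}.
\end{lemma}
\begin{proof}
Variables with different pairs of indices are uncorrelated, by independence and by symmetry under a change of sign of one coordinate. Time reversal changes the sign of $\cA^{ij}$ and preserves both $\cQ^{ij}$ and $y^i_\tau y^j_\tau$. So $\cA^{ij}$ is uncorrelated with these two variables. Wick's formula gives
\[
\EE|\cQ^{ij}_\tau|^2=(1+\mathbf 1_{i=j})\int_0^\tau\!\!\int_0^\tau(R_iR_j)(t-s)\,ds\,dt,
\]
which yields the claims for $\cQ$.

For $i\ne j$, use $2\EE[y^i_sy^i_t]=q_i(s)+q_i(t)-q_i(|t-s|)$ and integrate by parts:
\begin{align*}
\EE|P^{ij}_\tau|^2&=\int_0^\tau q_i(s)\big(g_j(s)+g_j(\tau-s)\big)ds-\int_0^\tau(\tau-s)q_i(s)R_j(s)ds\\
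&=2\int_0^\tau(\tau-s)g_i(s)g_j(s)ds+\int_0^\tau q_i(s)g_j(\tau-s)ds.
\end{align*}
Since $P^{ij}_\tau=\cA^{ij}_\tau+\frac12y^i_\tau y^j_\tau$, the bounds \eqref{OU1} and \eqref{OU2} imply
\[
\EE|\cA^{ij}_\tau|^2=2\tau\int_0^\tau g_ig_j+O(\sigma_i^2\sigma_j^2\tau^{4\H}).
\]
This proves the upper bound. If $\H=\frac14$, the limit follows from the asymptotics of $g_i$. If $\H<\frac14$, then $g_i(\tau)=\int\s_i(x)x^{-1}\sin(x\tau)dx$, and Plancherel's identity gives $2\int_0^\infty g_ig_j=a_{ij}^2$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $\H<\frac12$, and let $\mathbf k\ne(1,1,1,1)$ be a word of weight four. For every bounded multilinear map $\Psi$ on $E_{k_1}\times\dots\times E_{k_m}$, the function
\[
(t_2,\dots,t_m)\mapsto\EE\Psi\big(\zeta_{k_1}(0),\zeta_{k_2}(t_2),\dots,\zeta_{k_m}(t_m)\big)
\]
is absolutely integrable on $\R^{m-1}$. If $m=3$, its integral over $\R^2$ is zero.
\end{lemma}
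\begin{proof}
Iterating \eqref{correctors} expresses $z_k(\tau)$ as a finite sum of terms
\[
\int_{\R_+^{k-1}}\Phi_s(w_{\tau-r_1},\dots,w_{\tau-r_k})\,ds.
\]
Here each $r_l$ is a sum of coordinates of $s$, and $\Phi_s:E_1^k\to E_k$ is $k$-linear with norm $O(e^{-c|s|})$.

Apply Wick's formula. By \eqref{hp} and \eqref{OU2}, a pairing of two copies of $w$ at time distance $t$ contributes a factor $O(\varpi(t))$, where $\varpi(t)=(1+|t|)^{2\H-2}$ is integrable. The shifts $r_l$ are absorbed by the exponential weight, because $\varpi(t+r)\le\varpi(t)(1+|r|)^2$.

For the words $(1,3)$, $(3,1)$ and $(2,2)$, every surviving pairing joins the two factors. This follows from parity for the first two words, and from $\EE\zeta_2=0$ for the third. For words with three letters, $\EE\zeta_2=0$ forces both factors $\zeta_1$ to be paired with $\zeta_2$. This proves integrability. In the last case, integrating over the times of the two factors $\zeta_1$ produces $\int R_i\int R_j=0$.
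\end{proof}

For $\H<\frac14$ we can now define
\begin{equation}\label{Theta}
\begin{gathered}
\Theta=\sum_{\substack{|\mathbf k|=4\\\mathbf k\ne(1,1,1,1)}}\int_{0<t_2<\dots<t_m}\EE\big[\zeta_{k_1}(0)\otimes\zeta_{k_2}(t_2)\otimes\dots\otimes\zeta_{k_m}(t_m)\big]dt_2\cdots dt_m,\\
K=\tfrac12\big(\pi(\Theta)^*-\pi(\Theta)\big),
\end{gathered}
\end{equation}
where $*$ is the formal adjoint. The one-letter word contributes $\EE z_4$ to $\Theta$, and hence a second It\^o-Stokes drift $B(\EE z_4)$ to $K$. For $\H=\frac14$ we set $\Theta=0$.

\begin{proposition}\label{prop:growth}
For all $\H\in(0,1)$, $n\le4$ and $\tau>0$, we have $|S^n_\tau|_2\lesssim\m(\tau)^n$. If $\H\le\frac14$, then also $|S^1_\tau|_2\lesssim\tau^\H$ and $|S^3_\tau|_2\lesssim\tau^\H\m(\tau)^2$ for $\tau\ge1$, and
\begin{equation}\label{mean4}
\lim_{\tau\to\infty}\frac{\EE S^4_\tau}{\m(\tau)^4}=\overline\Theta:=\frac12\sum_{i<j}a_{ij}^2(e_i\wedge e_j)(e_i\wedge e_j)+\Theta.
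\end{equation}
\end{proposition}
\begin{proof}
For $\tau\le2$ and $n\ge1$ we have $|S^n_\tau|_2\lesssim\tau$, which suffices. The bound $|S^1_\tau|_2\lesssim\tau^\H$ follows from \eqref{OU1}.

Write $\tau=2^J\ell_0$ with $\ell_0\in[1,2)$. Let $\mathcal D_j$ be the partition of $[0,\tau]$ into intervals of length $\ell_j=2^j\ell_0$. Chen's relation gives
\begin{equation}\label{dyadic}
S^n_\tau=\sum_{I\in\mathcal D_0}S^n_I+\sum_{j=1}^J\sum_{I\in\mathcal D_j}\ \sum_{a+b=n,\ a,b\ge1}S^a_{I'}S^b_{I''}.
\end{equation}
For $\H\le\frac12$, Lemma \ref{lem:blocks} and the equivalence of moments yield
\begin{equation}\label{recursion}
|S^n_\tau-\EE S^n_\tau|_2\lesssim\tau^{1/2}+\sum_{j=1}^J\Big(\frac\tau{\ell_j}\Big)^{1/2}\Big(1+\sum_{a+b=n,\ a,b\geq1}|S^a_{\ell_j/2}|_2|S^b_{\ell_j/2}|_2\Big).
\end{equation}

\emph{Case $\H>\frac14$.} We argue by induction on $n\geq2$. If $n\H>1$, the triangle inequality in \eqref{dyadic} gives
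\[
|S^n_\tau|_2\lesssim\tau+\sum_j\tau\ell_j^{n\H-1}\lesssim\tau^{n\H}.
\]
Otherwise $n\in\{2,3\}$, $\H\le\frac12$ and $n\H>\frac12$. The bound then follows from \eqref{recursion} and \eqref{means}.

\emph{Case $\H\le\frac14$.} The bound for $n=2$ follows from \eqref{level2}, \eqref{zeta2} and Lemma \ref{lem:area}. Since $\ell^{-1/2}\m(\ell)^2$ is nondecreasing, \eqref{recursion} and \eqref{means} give
\[
|S^3_\tau|_2\lesssim\m(\tau)^2\sum_j\ell_j^\H\lesssim\tau^\H\m(\tau)^2.
\]
In the same way, $|S^4_\tau-\EE S^4_\tau|_2\lesssim\m(\tau)^4$.

It remains to estimate $\EE S^4_\tau$. By Lemma \ref{lem:mixed} and stationarity, $\EE[S^4_\tau-P^4_\tau]=O(\tau)$. If $\H<\frac14$, dominated convergence gives $\tau^{-1}\EE[S^4_\tau-P^4_\tau]\to\Theta$.

The inverse $\bar P$ of $P_\tau$ is the family of iterated integrals of $-w_{\tau-\cdot}$. It therefore has the same law as $P_\tau$, and $\bar P^2=\frac12P^1_\tau P^1_\tau-\cA_\tau$. Taking expectations in $(P_\tau\bar P)^4=0$ gives
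\[
2\EE P^4_\tau=-\EE\big[P^1_\tau\bar P^3+P^2_\tau\bar P^2+P^3_\tau\bar P^1\big]=\EE[\cA_\tau\cA_\tau]+O\big(\tau^{2\H}\m(\tau)^2\big).
\]
The error is $o(\m(\tau)^4)$, also when $\H=\frac14$. Lemma \ref{lem:area} now gives both $\|\EE S^4_\tau\|\lesssim\m(\tau)^4$ and \eqref{mean4}.
\end{proof}

\section{Unbounded rough drivers convergence}\label{sec:driver}
We observe the system over $L=L_\eps$ units of fast time per unit of time. The choice $L=\eps^{-1}$ is the original time scale, and shorter scales will be used for Theorem \ref{sharp}. From now on we assume that
\begin{equation}\label{regime}
\delta\to0,\quad L\to\infty,\quad\eps L\to\theta,\quad\delta\,\m(L)\to\chi,\quad\delta^2L\,\rr\to\mu\,\rr,
\end{equation}
with $\theta,\chi,\mu\in\{0,1\}$, and with $\eps L=1$ if $\theta=1$. In particular $\delta^4L\lesssim1$. Put
\[
\hat u^\eps_t=u^\eps_{\eps Lt},\qquad X^{\eps,n}\st=\delta^nS^n_{Ls,Lt},\qquad\X^\eps=\sum_{n=0}^4X^{\eps,n},
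\]
and fix $\gamma\in(\frac15,\frac14)$.

\begin{lemma}\label{lem:tight}
There are random variables $\Xi^\eps\ge1$, bounded in every $L^p(\Omega)$, such that
\[
\|X^{\eps,n}\st\|\le(\Xi^\eps|t-s|)^{n\gamma}\quad\text{on }\Delta_T.
\]
After an arbitrarily small decrease of $\xi$, the laws of $\X^\eps$ are tight in $C(\Delta_T;\TT)$.
\end{lemma}
\begin{proof}
On elements with $a^0=1$, the function $\mathfrak n(a)=\max_{n\geq1}(n!\|a^n\|)^{1/n}$ satisfies $\mathfrak n(aa')\le\mathfrak n(a)+\mathfrak n(a')$, by the binomial formula. Proposition \ref{prop:growth} gives
\[
|\mathfrak n(\X^\eps\st)|_p\lesssim\delta\,\m(L|t-s|)\lesssim|t-s|^{1/4}
\]
for all $p$. Kolmogorov's chaining argument proves the first claim. Decreasing $\xi$ preserves \eqref{hp}, and the original algebra embeds compactly in the new one. Tightness follows from Chen's relation and the Arzel\`a-Ascoli theorem.
\end{proof}

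We keep this smaller $\xi$ from now on.

\begin{lemma}\label{lem:clt}
Let $\H\le\frac14$, $\chi=1$ and $s<t$. Then $X^{\eps,2}\st$ converges in law to $Z_t-Z_s$, with $Z$ as in \eqref{Z}. Moreover, it is asymptotically independent of the $\sigma$-field $\mathcal F^\eps_s$ generated by $\hat u^\eps|_{[0,s]}$ and $\tilde W|_{(-\infty,Ls]}$.
\end{lemma}
\begin{proof}
Move the origin of time to $Ls$, and let $\tau=L(t-s)$. We have $\delta\tau^\H\to0$. By \eqref{level2}, \eqref{zeta2} and the uniform bounds of Lemma \ref{lem:area}, it suffices to consider finitely many of the variables $\delta^2\cA^{ij}_\tau$ and $\delta^2\cQ^{ij}_\tau$. Their covariances converge to the required ones by Lemma \ref{lem:area}. In particular, $\delta^2\cQ^{ij}_\tau\to0$ when $\H=\frac14$.

\emph{First step: Gaussianity.} A linear combination of these variables lies in the second chaos. It thus has the form $\sum_l\mu_l(N_l^2-1)$, with $N_l$ independent standard Gaussians. By Lindeberg's theorem, it is enough to prove that $\max_l|\mu_l|\to0$.

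This maximum is the operator norm of the kernel. It is computed by evaluating the underlying quadratic form on the deterministic paths $k^i_r=\EE[w^i_rN]$, where $N$ ranges over the unit vectors of the first chaos. By Schur's test and \eqref{OU2}, we have $\|k^i\|_{L^2(\R)}\lesssim1$. This bounds the operator norm for $\cQ^{ij}_\tau$ by a constant.

Next, consider the covariance matrix of the increments of $y^i$ over consecutive intervals $I$ of length $\ell\ge\frac12$. Its absolute row sums are at most
\[
q_i(\ell)+2\int_0^\ell\int_{-\infty}^0|R_i(r-r')|\,dr'\,dr\lesssim\ell^{2\H}.
\]
Hence $\sum_I|\int_Ik^i|^2\lesssim\ell^{2\H}$. Apply the decomposition \eqref{dyadic} to the path $k$, and use the Cauchy-Schwarz inequality at each scale. This bounds the operator norm for $\cA^{ij}_\tau$ by a multiple of $1+\sum_l\ell_l^{2\H}\lesssim\tau^{2\H}$. Since $\delta^2\tau^{2\H}\to0$, the limit is Gaussian.

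\emph{Second step: Independence.} Write $w=w^-+w^+$, where $w^-$ is the conditional expectation of $w$ given the past of the noise. The process $w^+$ is independent of that past, and hence of $\mathcal F^\eps_s$ by Definition \ref{def:sol}(3).

We bound $w^-$ using the Mandelbrot-Van Ness representation
\[
W_r=c\int\big((r-x)_+^{\H-1/2}-(-x)_+^{\H-1/2}\big)d\beta_x.
\]
For $r>0$, the conditional expectation of $W_r$ given $\beta|_{(-\infty,0]}$ has a derivative of $L^2(\Omega)$ norm $c'r^{\H-1}$. Conditioning on the smaller $\sigma$-field generated by the past of $W$ can only decrease this norm. Thus
\[
|w^{-,i}_r|_2\lesssim e^{-\lambda_ir}+\int_0^re^{-\lambda_i(r-x)}x^{\H-1}dx\lesssim(1+r)^{\H-1},
\]
and $\int_0^\tau|w^{-,i}_r|_4dr\lesssim\tau^\H$.

The increments of $\int w^i$ and of $\int w^{+,i}$ within $[0,\tau]$ are $O(\tau^\H)$ in $L^4(\Omega)$. Replacing $w$ by $w^+$ therefore changes $\cA^{ij}_\tau$ by $O(\tau^{2\H})$ and $\cQ^{ij}_\tau$ by $O(\tau^\H)$ in $L^2(\Omega)$. Both errors vanish after multiplication by $\delta^2$.
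\end{proof}

\begin{proposition}\label{prop:driver}
Let $(u,\X)$ be a limit in law of $(\hat u^\eps,\X^\eps)$ in $C([0,T];H^{-1})\times C(\Delta_T;\TT)$.
\begin{enumerate}
\item If $\chi=0$, then $\X\equiv1$.
\item If $\chi=1$ and $\H>\frac14$, then $X^1$ has the law of the increments of $(-C)^{-1}W^\H$, and $(X^n)_{n\le\lfloor1/\H\rfloor}$ is its canonical lift. Almost surely, $\|X^n\st\|\lesssim|t-s|^{n\gamma'}$ for all $n\le4$ and $\gamma'<\H$.
\item If $\chi=1$ and $\H\le\frac14$, then $X^1=X^3=0$ and $X^2\st=Z_t-Z_s$. Here $Z$ has the law \eqref{Z} and is a Wiener process for the filtration generated by $(u,Z)$. Moreover,
\begin{equation}\label{X4}
X^4\st=\int_s^t(Z_r-Z_s)\,dZ_r+(t-s)\overline\Theta,\qquad\pi(\overline\Theta)=\tfrac12\EE[\cG_1^2]-K,
\end{equation}
where the integral is an It\^o integral.
\end{enumerate}
\end{proposition}
\begin{proof}
Claim (1) follows from Proposition \ref{prop:growth}, so let $\chi=1$. Chen's relation passes to the limit, and so do all moments, by Lemma \ref{lem:tight}. We have $\delta\m(Lh)\to h^{\H\vee\frac14}$ for every $h>0$. If $\H\le\frac12$ and $I_1,\dots,I_m$ are consecutive intervals of length $h$, Lemma \ref{lem:blocks} therefore gives
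\begin{equation}\label{limitorth}
\Big|\sum_k(X^n_{I_k}-\EE X^n_{I_k})\Big|_2\lesssim\sqrt m\,h^{n(\H\vee\frac14)}.
\end{equation}

\emph{Proof of (2).} We have
\[
X^{\eps,1}\st=\delta(-C)^{-1}\big(\tilde W_{Lt}-\tilde W_{Ls}-w_{Lt}+w_{Ls}\big),\qquad\delta L^\H\to1.
\]
This identifies $X^1$. The H\"older bounds follow from $|X^n\st|_p\lesssim|t-s|^{n\H}$, as in Lemma \ref{lem:tight}.

Let $Y$ be the canonical lift of $X^1$, defined coordinatewise and set to zero on words containing a letter other than $1$. Suppose that $2\le n\le\lfloor1/\H\rfloor$, so that $\H\le\frac12$ and $n\le3$, and suppose that $X$ and $Y$ agree below level $n$. By Chen's relation, every coordinate of $X^n-Y^n$ is additive. It is centered, because both $X$ and $Y$ satisfy \eqref{means}.

On dyadic intervals, the coordinates of $Y^n$ also satisfy \eqref{limitorth}, by Lemma \ref{lem:orth} and self-similarity. Split a dyadic interval into $m=2^j$ equal parts. This bounds the $L^2(\Omega)$ norm of each coordinate of $X^n-Y^n$ by $O(m^{1/2-n\H})$, which tends to zero. Hence $X^n=Y^n$, by continuity.

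\emph{Proof of (3).} Proposition \ref{prop:growth} gives $X^1=X^3=0$, since $\delta L^\H\to0$. Hence $X^2$ is additive, and Lemma \ref{lem:clt} gives the assertions about $Z$. By \eqref{mean4}, $\EE X^4\st=(t-s)\overline\Theta$. Chen's relation shows that
\[
X^4\st-(t-s)\overline\Theta-\int_s^t(Z_r-Z_s)dZ_r
\]
is additive. Split $[s,t]$ into $m$ equal parts. By \eqref{limitorth} and It\^o's isometry, the $L^2(\Omega)$ norm of this expression is $O(m^{-1/2})$. It is therefore zero.

Finally, for $\phi,\psi\in H^5$,
\[
\sum_{a=0}^4\la\pi(S^a\st)\phi,\pi(S^{4-a}\st)\psi\ra=0.
\]
Indeed, the sum vanishes at $s=t$. Its derivative in $s$ is zero, because $\partial_sS\st=-(\sum_k\zeta_k(s))S\st$ and each $B(\zeta_k)$ is skew-symmetric. Rescaling, taking expectations and passing to the limit gives
\[
\la\pi(\overline\Theta)\phi,\psi\ra+\la\phi,\pi(\overline\Theta)\psi\ra=-\EE\la\cG_1\phi,\cG_1\psi\ra.
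\]
So the symmetric part of $\pi(\overline\Theta)$ is $\frac12\EE[\cG_1^2]$. The operators $[B_i,B_j]^2$ are symmetric, so the skew part of $\pi(\overline\Theta)$ is that of $\pi(\Theta)$, namely $-K$.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}
\subsection{The fast remainder}
The expansion of $V$ is accurate because its gradient is small compared with the damping, with high probability and on the whole time interval.

\begin{lemma}\label{lem:remainder}
Let $\varrho=V-\sum_{k=1}^4\delta^kz_k$. Under \eqref{regime}, $\int_0^{LT}\|\varrho_\tau\|d\tau\to0$ in probability.
\end{lemma}
\begin{proof}
The field $z_4$ need not be Lipschitz, so we truncate it. Let $J$ be the projection onto frequencies at most $\delta^{-1}$. Define $\tilde z_4$ by \eqref{correctors} with $JF_4$ in place of $F_4$. Since $\xi-2>1$,
\[
\|JF_4\|_{H^{\xi-1}}\le\delta^{-1}\|F_4\|_{E_4},\qquad\|F_4-JF_4\|\lesssim\delta\|F_4\|_{E_4}.
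\]
In particular $\EE\|z_4-\tilde z_4\|\lesssim\delta$. Put
\[
\bar V=\delta z_1+\delta^2z_2+\delta^3z_3+\delta^4\tilde z_4,\qquad\rho=V-\bar V.
\]
As $\delta^5L\to0$, it suffices to estimate $\rho$.

The process $\bar V$ is stationary, and $\sup_{[0,1]}\|\bar V\|_{H^{\xi-1}}$ is $O(\delta)$ in every $L^p(\Omega)$. We have $H^{\xi-1}\subset W^{1,\infty}\cap H^2$ and $L\lesssim\delta^{-4}$. A union bound therefore shows that the event
\[
\Omega_\eps=\Big\{\sup_{\tau\le LT}\|\nabla\bar V_\tau\|_{L^\infty}\le\lambda_*/2\Big\}
\]
has probability tending to one.

Write $\rho_\tau=\eps r_{\eps\tau}-p_\tau$, where $p=\delta e^{\tau C}w_0+\delta^2z_2+\delta^3z_3+\delta^4\tilde z_4$. This function solves $\partial_\tau p=Cp+F$, with $F=\delta^2F_2+\delta^3F_3+\delta^4JF_4$. Locally in time, $p\in L^2\mathcal V\cap L^\infty W^{1,\infty}$ and $\partial_\tau p\in L^2\mathcal V'$. After mollification in time, it is thus an admissible test function for the equation of $r$.

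Add the energy inequality for $r$ to the energy identity for $p$, and subtract the identity for their scalar product. For $s=0$ and for a.e.\ $s$, this gives
\[
\tfrac12\|\rho_\tau\|^2+\lambda_*\int_s^\tau\|\rho\|^2\le\tfrac12\|\rho_s\|^2+\int_s^\tau\la b(\rho,\bar V)+\mathcal E,\rho\ra,
\]
where
\[
\mathcal E=\eps\nu A\bar V+\eps b(U,\bar V)+b(\bar V,\bar V)-F.
\]
In $b(\bar V,\bar V)-F$, the terms of order $\delta^2$, $\delta^3$ and $\delta^4$ cancel, except for $\delta^4(F_4-JF_4)$. The remaining terms are estimated by $\|b(x,y)\|\le\|x\|_{L^\infty}\|\nabla y\|$, using that $\tilde z_4$ has bounded moments in $E_4$, uniformly in $\delta$. Since $\|U\|$ is bounded, we obtain
\[
\EE\|\mathcal E_\tau\|^2\lesssim(\delta^5+\eps\delta)^2.
\]

On $\Omega_\eps$, the inequalities of Young and Gr\"onwall give, for a.e.\ $\tau$,
\[
\|\rho_\tau\|^2\le e^{-\lambda_*\tau/2}\|\rho_0\|^2+\frac2{\lambda_*}\int_0^\tau e^{-\lambda_*(\tau-s)/2}\|\mathcal E_s\|^2ds.
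\]
Therefore
\[
\EE\Big[\mathbf 1_{\Omega_\eps}\int_0^{LT}\|\rho\|\Big]\lesssim\eps\|v_0^\eps\|+\delta+L(\delta^5+\eps\delta)\lesssim\eps\|v_0^\eps\|+\delta\to0.\qedhere
\]
\end{proof}

\subsection{Time Compactness}
The next lemma is deterministic.

\begin{lemma}\label{lem:davie}
Let $x_k\in C([0,T];E_k)$ for $k\le4$, and let $\X$ be their iterated integrals in $\TT$. Assume that $\|X^n\st\|\le(\Xi|t-s|)^{n\gamma}$ with $\Xi\ge1$. Let $u$ be a weak solution of
\[
\partial_tu=f+\sum_kb(x_k,u),\qquad\sup_t\|u_t\|\le M,\qquad f\in L^1(0,T;H^{-3}).
\]
Set $\omega(s,t)=\Xi|t-s|+\int_s^t\|f\|_{H^{-3}}$ and
\[
u^\natural\st(\phi)=\la u_t,\phi\ra-\la u_s,\pi(\X\st)\phi\ra-\int_s^t\la f,\phi\ra.
\]
Whenever $\omega(s,t)\le1$, we have
\[
\|u^\natural\st\|_{H^{-5}}\lesssim\omega(s,t)^{5\gamma},\qquad\|u_t-u_s\|_{H^{-1}}\lesssim\omega(s,t)^\gamma,
\]
with constants depending only on $M$, $\gamma$, $\xi$ and $d$.
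\end{lemma}
\begin{proof}
Let $\mathcal N$ be the supremum of $\omega(s,t)^{-5\gamma}\|u^\natural\st\|_{H^{-5}}$ over the pairs with $0<\omega(s,t)\le1$.

\emph{First step: $\mathcal N$ is finite.} In this step only, constants depend on the $x_k$. By \eqref{bweak}, $\|u_t-u_s\|_{H^{-3}}\lesssim\omega(s,t)$. Interpolation gives $\|u_t-u_s\|_{H^{-1}}\lesssim\omega(s,t)^{1/3}$. Words with at least two letters contribute $O(|t-s|^2)$ to $\X\st$. Hence, for $\|\phi\|_{H^5}\le1$,
\[
u^\natural\st(\phi)=\sum_k\int_s^t\la u_r-u_s,\pi(x_k(r))\phi\ra dr+O(|t-s|^2)=O\big(\omega(s,t)^{4/3}\big).
\]
As $5\gamma<\frac43$, we get $\mathcal N<\infty$.

\emph{Second step: Interpolation.} For $1\le n\le4$, let
\begin{align*}
u^{[n]}\st(\psi)&=\la u_t,\psi\ra-\sum_{k<n}\la u_s,\pi(X^k\st)\psi\ra\\
&=u^\natural\st(\psi)+\int_s^t\la f,\psi\ra+\sum_{k=n}^4\la u_s,\pi(X^k\st)\psi\ra.
\end{align*}
Split $\psi\in H^n$ at the frequency $\eta^{-1}$. Use the first expression for the high frequencies and the second for the low ones. With $\omega=\omega(s,t)\le1$, Lemma \ref{lem:pi} gives
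\[
\|u^{[n]}\st\|_{H^{-n}}\lesssim\sum_{k=0}^4\omega^{k\gamma}\eta^{n-k}+\mathcal N\omega^{5\gamma}\eta^{n-5}+\omega\,\eta^{(n-3)\wedge0}.
\]
Choose $\eta=\Lambda\omega^\gamma$ with $\Lambda\ge1$. Since $4\gamma<1$, we obtain
\begin{equation}\label{interp}
\|u^{[n]}\st\|_{H^{-n}}\lesssim(\Lambda^4+\mathcal N/\Lambda)\,\omega^{n\gamma}.
\end{equation}

\emph{Third step: Bisection.} Chen's relation gives
\[
(u^\natural\st-u^\natural_{s,r}-u^\natural_{r,t})(\phi)=\sum_{k=1}^4u^{[5-k]}_{s,r}\big(\pi(X^k_{r,t})\phi\big).
\]
Choose $r$ with $\omega(s,r)=\omega(r,t)=\omega(s,t)/2$. By \eqref{interp} and Lemma \ref{lem:pi},
\[
\mathcal N\le2^{1-5\gamma}\mathcal N+c\,(\Lambda^4+\mathcal N/\Lambda).
\]
Since $5\gamma>1$, taking $\Lambda$ large bounds $\mathcal N$. The second claim is \eqref{interp} with $n=1$.
\end{proof}

\section{Compactness and passage to the limit}\label{sec:limit}
\begin{proposition}\label{prop:limit}
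Assume \eqref{regime}. Every sequence $\eps\to0$ has a subsequence along which $(\hat u^\eps,\X^\eps)$ converges in law in $C([0,T];H^{-1})\times C(\Delta_T;\TT)$. The limit $(u,\X)$ satisfies $u(0)=u_0$ and $u\in C_w([0,T];H)$. Almost surely, for all $\phi\in H^5$ and $(s,t)\in\Delta_T$,
\begin{multline}\label{limitid}
\Big|\la u_t,\phi\ra-\la u_s,\pi(\X\st)\phi\ra-\int_s^t\big\la\theta\big(\nu Au+b(u,u)\big)+\mu\,b(\rr,u),\phi\big\ra\Big|\\
\le c\,|t-s|^{5\gamma}\|\phi\|_{H^5},
\end{multline}
where $c$ is a finite random constant. If $\theta=1$, then $u\in L^2(0,T;H^1)$, and $\hat u^\eps$ also converges in $L^2(0,T;H)$.
\end{proposition}
\begin{proof}
The process $\hat u^\eps$ solves the equation of Lemma \ref{lem:davie} with $x_k(t)=L\delta^k\zeta_k(Lt)$, whose iterated integrals are $\X^\eps$, and with
\begin{equation}\label{drift}
f_t=\eps L\big(\nu A\hat u^\eps_t+b(\hat u^\eps_t,\hat u^\eps_t)\big)+\delta^2L\,b(\rr,\hat u^\eps_t)+b(L\varrho_{Lt},\hat u^\eps_t).
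\end{equation}
By the energy inequality and \eqref{bweak}, the first two terms are bounded in $L^\infty(0,T;H^{-3})$ by a deterministic constant $c_0$. By Lemma \ref{lem:remainder}, the norm $\mathfrak e^\eps$ of the last term in $L^1(0,T;H^{-3})$ tends to zero in probability. Thus
\[
\omega(s,t)\le(\Xi^\eps+c_0)|t-s|+\mathfrak e^\eps.
\]
Lemmas \ref{lem:tight} and \ref{lem:davie} now control the modulus of continuity of $\hat u^\eps$ in $H^{-1}$ as $\eps\to0$. Bounded subsets of $H$ are relatively compact in $H^{-1}$, so the sequence is tight.

Apply Skorokhod's theorem to $(\hat u^\eps,\X^\eps,\Xi^\eps,\mathfrak e^\eps)$ along a subsequence. If $\theta=1$, the bound in $L^2(0,T;H^1)$ upgrades the convergence to $L^2(0,T;H)$. We can then pass to the limit in the first estimate of Lemma \ref{lem:davie}, the last term of \eqref{drift} contributing at most $\mathfrak e^\eps$. This gives \eqref{limitid} for small $|t-s|$, and hence for all $s,t$ after enlarging $c$.
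\end{proof}

\subsection*{Proof of Theorems \ref{main} and \ref{centered}}
Take $L=\eps^{-1}$, so that $\theta=1$ and $\hat u^\eps=u^\eps$. Recall that $\delta=\kappa_\eps\eps^{1+\H}$.

\emph{Averaging regime.} If $\H<\frac12$ and $\alpha=\frac12+\H$, then $\delta=\eps^{1/2}$, $\chi=0$ and $\mu=1$. Hence $\X\equiv1$. The expression inside the modulus in \eqref{limitid} is then additive and of order $|t-s|^{5\gamma}$, so it vanishes. This is \eqref{lim_avg}.

\emph{Wong-Zakai regime.} Let $\H>\frac14$ and $\alpha=1$, so that $\delta=\eps^\H$ and $\chi=1$. We may take $\mu=0$ if $\H>\frac12$ or $\rr=0$, while $\mu=1$ if $\H=\frac12$. By Proposition \ref{prop:driver}(2), the levels $n\le\lfloor1/\H\rfloor$ form the canonical lift. The higher levels are $O(|t-s|^\vartheta)$ for some $\vartheta>1$, and can be moved into the remainder. So \eqref{limitid} is the required expansion.

\emph{Diffusive regime.} In Theorem \ref{centered}(b) we have $\delta=\eps^{1/4}|\log\eps|^{-1/4}$, and in (c) we have $\delta=\eps^{1/4}$. In both cases $\chi=1$ and $\mu=0$. Sum \eqref{limitid} over a uniform partition $\{t_k\}$ of $[0,t]$ with mesh $h$, and use Proposition \ref{prop:driver}(3):
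\begin{multline*}
\la u_t-u_0,\phi\ra-\int_0^t\la\nu Au+b(u,u),\phi\ra=-\sum_k\la u_{t_k},(\cG_{t_{k+1}}-\cG_{t_k})\phi\ra+h\sum_k\la u_{t_k},\pi(\overline\Theta)\phi\ra\\
+\sum_k\Big\la u_{t_k},\pi\Big(\int_{t_k}^{t_{k+1}}(Z_r-Z_{t_k})dZ_r\Big)\phi\Big\ra+O(h^{5\gamma-1}).
\end{multline*}
The process $u$ is adapted, bounded and weakly continuous. As $h\to0$, the first two sums therefore converge to an It\^o integral and a Lebesgue integral. The third is a sum of martingale differences, with total variance $O(h)$. By \eqref{X4}, $u$ solves \eqref{lim_diff}.\qed

\subsection*{Proof of Theorem \ref{sharp}}
Here $\delta=\eps^{1+\H-\alpha}\to0$. If $\alpha<\alpha_c$, then \eqref{regime} holds with $L=\eps^{-1}$ and $\chi=\mu=0$, and we conclude as in the averaging regime.

In case (i), choose $L=\delta^{-2}$, so that $\chi=0$ and $\mu=1$. In cases (ii) and (iii), define $L$ by $\delta\m(L)=1$, so that $\chi=1$. Then $\mu=0$, unless $\H=\frac12$, in which case $\mu=1$. In all three cases, the assumption on $\alpha$ gives $\eps L\to0$. Thus \eqref{regime} holds with $\theta=0$.

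Suppose that $u^\eps$ converges in law in $C([0,T];H^{-1})$ along a subsequence. Then $\hat u^\eps=u^\eps_{\eps L\,\cdot}$ converges to the constant path $u_0$. By \eqref{limitid}, almost surely as $h\to0$,
\begin{equation}\label{frozen}
\sum_{n=1}^4\la u_0,\pi(X^n_{0,h})\phi\ra+\mu h\la b(\rr,u_0),\phi\ra=O(h^{5\gamma})\qquad\text{for all }\phi\in H^5.
\end{equation}

In case (i), $\X\equiv1$, and \eqref{frozen} forces $b(\rr,u_0)=0$.

In case (ii), \eqref{frozen} and Proposition \ref{prop:driver}(2) give $h^{-\H}\la u_0,\pi(X^1_{0,h})\phi\ra\to0$. This variable is centered Gaussian with variance $\sum_i\sigma_i^2\lambda_i^{-2}\la u_0,B_i\phi\ra^2$, which does not depend on $h$. So $\sigma_iB_iu_0=0$ for all $i$.

In case (iii), $X^4_{0,h}=O(h^{4\gamma})$, so $h^{-1/2}\la u_0,\cG_h\phi\ra\to0$. This variable is centered Gaussian, with a variance which does not depend on $h$ and is at least $\sum_{i<j}a_{ij}^2\la u_0,[B_i,B_j]\phi\ra^2$. Since $a_{ij}>0$ whenever $\sigma_i\sigma_j>0$, we get $\sigma_i\sigma_j[B_i,B_j]u_0=0$ for all $i,j$.

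Each conclusion contradicts the corresponding hypothesis.\qed

\subsection*{Proof of Corollary \ref{cor2d}}
Uniqueness for \eqref{lim_avg} follows from the classical energy estimate, because $B(\rr)$ is skew-symmetric. For \eqref{lim_diff} we first bound the operators.

Write $\Pi(y\cdot\nabla\phi)=y\cdot\nabla\phi-\nabla p_y$, where $\|\nabla p_y\|\le\|y\|_{L^\infty}\|\nabla\phi\|$. Then
\[
[B(x),B(y)]\phi=\Pi\big((x\cdot\nabla y-y\cdot\nabla x)\cdot\nabla\phi\big)-\Pi(x\cdot\nabla\nabla p_y)+\Pi(y\cdot\nabla\nabla p_x).
\]
Since $\Pi(x\cdot\nabla\nabla p)=-\Pi(\sum_k\partial_kp\,\nabla x^k)$, it follows that
\begin{equation}\label{comm}
\|[B(x),B(y)]\phi\|\lesssim\|x\|_{W^{1,\infty}}\|y\|_{W^{1,\infty}}\|\phi\|_{H^1}.
\end{equation}
Hence $\EE\|\cG_1\phi\|^2\lesssim\|\phi\|_{H^1}^2$, and $\EE[\cG_1^2]$ is bounded from $H^1$ to $H^{-1}$.

The same is true of $\pi(\Theta)$, and thus of $K$. This is clear for words with one or two letters. For the three words with three letters, use stationarity to place $\zeta_2$ at time zero. By \eqref{comm} and Lemma \ref{lem:mixed}, reordering the factors changes their contribution by a bounded operator from $H^1$ to $H^{-1}$. Up to such an operator, the three words therefore add up to
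\[
-\tfrac12\iint_{\R^2}\EE\big[B(w_s)B(w_t)B(\zeta_2(0))\big]ds\,dt.
\]
This integral is zero, by the last claim of Lemma \ref{lem:mixed}.

For $d=2$ we also have $b(u,u)\in L^2(0,T;H^{-1})$. Let $u,u'$ be two solutions driven by the same $Z$, and let $\bar u=u-u'$. It\^o's formula in the triple $H^1\subset H\subset H^{-1}$ \cite[Theorem 4.2.5]{LR} applies to $\|\bar u\|^2$. By skew-symmetry, $K$ and the martingale part do not contribute, and the It\^o correction cancels the term $\EE[\cG_1^2]$. Thus
\[
\frac d{dt}\|\bar u\|^2+2\nu\|\nabla\bar u\|^2=2\la b(\bar u,u'),\bar u\ra\le\nu\|\nabla\bar u\|^2+c\|\nabla u'\|^2\|\bar u\|^2,
\]
by Ladyzhenskaya's inequality. Gr\"onwall's lemma gives pathwise uniqueness, and the Yamada-Watanabe theorem \cite[Appendix E]{LR} gives uniqueness in law. All subsequential limits therefore coincide.\qed

\end{document}
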